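\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Mixed inequalities for operator-valued functions]{Mixed inequalities for operator-valued functions and the noncommutative form of Sawyer's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove mixed weak type $(1,1)$ inequalities for the Hardy--Littlewood averages, for Calder\'on--Zygmund operators and for their maximal truncations, acting on functions with values in a semifinite von Neumann algebra. They hold for all $u\in A_1$ and $v\in A_\infty$, with constants independent of the algebra. This settles the operator-valued form of Sawyer's conjecture.

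More generally, $u$ may be arbitrary if it is replaced on the right-hand side by an Orlicz maximal function $M_\Phi u$. We show that this is possible for every $v\in A_\infty$ if and only if $\int_1^\infty dt/\Phi(t)<\infty$. An application to Schr\"odinger type singular integrals is included.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic fact of weighted theory is that the Hardy--Littlewood maximal operator $M$ and the Calder\'on--Zygmund operators map $L^1(u)$ into $L^{1,\infty}(u)$ for every weight $u$ in the Muckenhoupt class $A_1$. Mixed inequalities arise when the height in this estimate is allowed to vary from point to point. They have the form
\begin{equation}\label{eq:scalar}
uv\left(\left\{x\in\RR^d: |\mathcal{T}f(x)|>t\,v(x)\right\}\right)\leq \frac{C}{t}\int_{\RR^d}|f|\,u .
\end{equation}
Writing $fv$ in place of $f$, one sees that \eqref{eq:scalar} is the weak type $(1,1)$ of $f\mapsto \mathcal{T}(fv)/v$ for the measure $uv\,dx$, which need not be locally finite.

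B.~Muckenhoupt and R.~Wheeden \cite{MW} treated the case $u\in A_1$, $v=1/u$ on the line. E.~Sawyer \cite{Sawyer} obtained \eqref{eq:scalar} for $M$ on the line when $u,v\in A_1$, and conjectured the same bound for the Hilbert transform. D.~Cruz-Uribe, J.~M.~Martell and C.~P\'erez \cite{CMP} confirmed this for all Calder\'on--Zygmund operators in $\RR^d$, and conjectured that $u\in A_1$ and $v\in A_\infty$ are enough. This last statement, usually called Sawyer's conjecture, was proved by K.~Li, S.~Ombrosi and C.~P\'erez \cite{LOP}. Bounds with an arbitrary $u$, under further assumptions on $v$, appear in \cite{BCP}; see also \cite{ABP}.

The endpoint theory for functions with values in a von Neumann algebra is more recent. Building on the martingale inequality of I.~Cuculescu \cite{Cuculescu}, T.~Mei \cite{Mei} studied the maximal operator and J.~Parcet \cite{Parcet} proved the weak type $(1,1)$ of singular integrals. A simpler Calder\'on--Zygmund decomposition was later found in \cite{CCP}, and maximal truncations were handled in \cite{HLX}. Weighted maximal inequalities were obtained in \cite{GJOW}, and the weak type $(1,1)$ of maximal truncations with $A_1$ weights in \cite{FJWZ}. Very recently C.~Xu \cite{Xu} determined the sharp dependence on the $A_1$ constant for the Szeg\H{o} projection, and treated related singular integrals.

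All these noncommutative results concern constant heights. To our knowledge the operator-valued form of Sawyer's conjecture has remained open, and for singular integrals not even the cases $u=1$ and $v=1/u$ were known. The scalar proofs meet two obstacles. The argument for $M$ compares the Calder\'on--Zygmund cubes of $f$ at different heights, whereas the projections that replace these cubes are not nested and do not commute. The passage from $M$ to singular integrals is made by extrapolation, with weights built from functions that are no longer scalar.

In this paper we prove the conjecture for operator-valued functions, in a stronger form where no condition is placed on $u$. Let $\MM$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\|\cdot\|$ be its norm. The reader may think of $N\times N$ matrices with the usual trace, the point being that no constant depends on $N$. We work with the class $\Ss$ of measurable functions $f:\RR^d\to\MM$ that have bounded support and take finitely many values, each of them supported on a projection of finite trace. This class is dense in the usual weighted $L^1$ spaces. A \emph{projection field} is a weakly measurable function whose values are projections of $\MM$. Cubes have sides parallel to the axes, and $f_Q$ is the average of $f$ over $Q$.

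By a \emph{Young function} we mean a convex and strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, normalized by $\Phi(1)=1$. Its maximal operator is
\[
M_\Phi u(x)=\sup_{Q\ni x}\ \inf\left\{\alpha>0: \frac1{|Q|}\int_Q\Phi\left(\frac u\alpha\right)\leq 1\right\}.
\]
The relevant condition on $\Phi$ will be
\begin{equation}\label{eq:Phi}
\int_1^\infty\frac{dt}{\Phi(t)}<\infty .
\end{equation}
It holds when $\Phi(t)$ grows like $t^{1+\varepsilon}$ or like $t(\log t)^{1+\varepsilon}$, with $\varepsilon>0$.

A family of operators has no pointwise supremum, so weak type maximal inequalities are stated in terms of a projection $e$. When $\MM=\mathbb{C}$, the best choice of $1-e$ is the indicator function of the level set. We begin with the Hardy--Littlewood averages.

\begin{thm}\label{thm:M}
Let $v\in A_\infty$ and let $\Phi$ satisfy \eqref{eq:Phi}. For every locally integrable $u\geq0$, every $f\in\Ss$ and every $t>0$ there is a projection field $e$ such that
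\[
\sup_{Q\ni x}\|e(x)f_Q\,e(x)\|\leq t\,v(x)\quad\text{for almost every }x,
\]
and
\begin{equation}\label{eq:main}
\int_{\RR^d}\tau(1-e(x))\,u(x)v(x)\,dx\leq\frac Ct\int_{\RR^d}\tau(|f(x)|)\,M_\Phi u(x)\,dx .
\end{equation}
The constant $C$ depends only on $d$, $\Phi$ and $v$.
\end{thm}

We turn to singular integrals. A \emph{Calder\'on--Zygmund operator} (CZO) is a bounded linear operator $T$ on $L^2(\RR^d)$ such that $T\phi(x)=\int K(x,y)\phi(y)\,dy$ for compactly supported $\phi$ and almost every $x$ outside the support of $\phi$. The scalar kernel $K$ satisfies $|K(x,y)|\leq C|x-y|^{-d}$ and, for some $0<\delta\leq1$,
\begin{equation}\label{eq:smooth}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\leq C\frac{|x-x'|^\delta}{|x-y|^{d+\delta}}
\end{equation}
whenever $2|x-x'|\leq|x-y|$. The operator acts on $\Ss$ by $T(\sum a_j\chi_{E_j})=\sum a_jT\chi_{E_j}$. We set
\[
T_rf(x)=\int_{|x-y|\geq r}K(x,y)f(y)\,dy\quad (r>0),\qquad T_0=T,
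\]
and we write $\lambda_t(a)=\tau(\chi_{(t,\infty)}(|a|))$ for the distribution function of $a\in\MM$. The following is our main result.

\begin{thm}\label{thm:T}
Let $T$ be a CZO, let $v\in A_\infty$ and let $\Phi$ satisfy \eqref{eq:Phi}. For every locally integrable $u\geq0$, every $f\in\Ss$ and every $t>0$ there is a projection field $e$ satisfying \eqref{eq:main} and
\begin{equation}\label{eq:trunc}
\sup_{r\geq0}\|e(x)\,T_rf(x)\,e(x)\|\leq t\,v(x)\quad\text{for almost every }x.
\end{equation}
In particular,
\begin{equation}\label{eq:dist}
\int_{\RR^d}\lambda_{tv(x)}(Tf(x))\,u(x)v(x)\,dx\leq\frac Ct\int_{\RR^d}\tau(|f(x)|)\,M_\Phi u(x)\,dx .
\end{equation}
The constants depend only on $d$, $T$, $\Phi$ and $v$.
\end{thm}

If $u\in A_1$, the reverse H\"older inequality gives $M_\Phi u\leq Cu$ for $\Phi(t)=t^{1+\varepsilon}$, with $\varepsilon$ and $C$ depending on $d$ and $[u]_{A_1}$. We thus obtain Sawyer's conjecture for operator-valued functions.

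\begin{cor}\label{cor:Sawyer}
If $u\in A_1$ and $v\in A_\infty$, the conclusions of Theorems~\ref{thm:M} and~\ref{thm:T} hold with $u$ in place of $M_\Phi u$.
\end{cor}

For $\MM=\mathbb{C}$ this is the theorem of \cite{LOP}, which we do not use and of which we get a new proof. For $v=1$ it is the $A_1$ estimate of \cite{FJWZ}, for kernels satisfying \eqref{eq:smooth}. For $v=1/u$ it extends the inequality of \cite{MW}.

Condition \eqref{eq:Phi} cannot be weakened.

\begin{thm}\label{thm:sharp}
There is a weight $v\in A_1$ with the following property. If $\Phi$ does not satisfy \eqref{eq:Phi}, then the conclusions of Theorems~\ref{thm:M} and~\ref{thm:T} fail for $v$, already when $\MM=\mathbb{C}$ and $T$ is a Riesz transform.
\end{thm}

Thus $M_{L\log L}$ is too small in general. For $v=1$ much smaller operators are admissible, and our proof extends the theorem of C.~Domingo-Salazar, M.~Lacey and G.~Rey \cite{DLR} to operator-valued functions.

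\begin{thm}\label{thm:FS}
Let $T$ be a CZO and let $\Phi$ be a Young function with
\[
c_\Phi=\sum_{k\geq0}2^{-2^k}\,\Phi^{-1}\big(2^{2^k}\big)<\infty .
\]
Then the conclusions of Theorem~\ref{thm:T} hold for $v=1$, with $C=C(d,T)\,c_\Phi$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:FS} applies when $\Phi(t)$ grows like $t\log\log t\,(\log\log\log t)^{1+\varepsilon}$. For scalar functions the last factor has just been removed \cite{LogLog}, and nothing smaller is possible \cite{CLO}. We do not know whether it can be removed for general $\MM$. Taking powers for $\Phi$ and using the sharp reverse H\"older inequality \cite{HP}, one gets the constant $C[u]_{A_1}\log(e+[u]_{A_1})$ for $u\in A_1$, which is the order found in \cite{Xu}.
\end{rem}

The proofs have two steps. We first treat $u=1$, by running Cuculescu's construction with the averages of $v$ as heights. We then cut the operator at the distances from $x$ to the complements of the level sets of $M_\Phi u$. These sets play the role of the principal cubes in \cite{Sawyer}, but they do not depend on $f$. Each piece is estimated by the case $u=1$, and projections coming from different heights never have to be compared.

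In \S~\ref{sec:prelim} we collect the facts on traces and weights that we need. The four theorems are proved in \S~\ref{sec:proofs}, and \S~\ref{sec:appl} deals with operators and weights associated to a critical radius function.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

For a cube $Q$ we denote by $c_Q$ its center, by $\ell(Q)$ its side length and by $Q^*$ the concentric cube $12\sqrt d\,Q$. The operator $M$ is the uncentered maximal operator over cubes. We write $\|f\|_1=\int\tau(|f|)$. No constant will depend on $\MM$.

We use the following standard facts (see \cite{FK}). For $a,b\in\MM$, $t,t'\geq0$ and projections $e_i$,
\begin{equation}\label{eq:subadd}
\lambda_{t+t'}(a+b)\leq\lambda_t(a)+\lambda_{t'}(b),\qquad \tau\Big(1-\bigwedge_ie_i\Big)\leq\sum_i\tau(1-e_i),
\end{equation}
and $t\lambda_t(a)\leq\tau(|a|)$. If $e$ is a projection, the identity $a=eae+(1-e)a+ea(1-e)$ shows that
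\begin{equation}\label{eq:compress}
\|eae\|\leq t\quad\text{implies}\quad\lambda_t(a)\leq2\tau(1-e).
\end{equation}
In particular, \eqref{eq:dist} follows from \eqref{eq:main} and \eqref{eq:trunc}.

The first lemma is an operator form of the argument of E.~M.~Stein and N.~Weiss \cite{SW} for adding weak type estimates.

\begin{lem}\label{lem:sum}
Let $a_1,\dots,a_N\in\MM$ be positive, let $t>0$, and let $\theta_n>0$ satisfy $\sum_n\theta_n\leq1/4$. Then
\[
t\,\lambda_t\Big(\sum_na_n\Big)\leq4\sum_n\int_{\theta_nt}^t\lambda_\alpha(a_n)\,d\alpha .
\]
\end{lem}

\begin{proof}
Write $a_n=a_n'+a_n''+a_n'''$ according to the spectral intervals $[0,2\theta_nt]$, $(2\theta_nt,t]$ and $(t,\infty)$. We have $\|\sum a_n'\|\leq t/2$ and $\lambda_0(a_n''')=\lambda_t(a_n)$. By \eqref{eq:subadd} and Chebyshev's inequality,
\[
t\,\lambda_t\Big(\sum_na_n\Big)\leq\sum_n\big(2\tau(a_n'')+t\lambda_t(a_n)\big)\leq2\sum_n\tau\big(\min\{a_n,t\}\,\chi_{(2\theta_nt,\infty)}(a_n)\big).
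\]
It remains to note that $\min\{y,t\}\leq2\int_{\theta_nt}^t\chi_{(\alpha,\infty)}(y)\,d\alpha$ for $y>2\theta_nt$.
\end{proof}

In this section and the next we fix $v\in A_\infty$, and an exponent $1<s<\infty$ such that $v\in A_{s'}$. Our constants depend on $v$ only through $s$ and $[v]_{A_{s'}}$. We assume that $0<v<\infty$ everywhere.

\begin{lem}\label{lem:v}
For every cube $Q$ and every $\alpha>0$ the following hold.
\begin{enumerate}[\rm(a)]
\item If $1<p\leq s$, then $v^{1-p}\in A_p$ and $v_Q^{p-1}\int_Qv^{1-p}\leq C|Q|$.
\item If $E\subseteq Q$ and $|E|>0$, then $v(Q)\leq C(|Q|/|E|)^{s'}v(E)$.
\item $|\{x\in Q:v(x)\leq\alpha v_Q\}|\leq C\alpha^{s-1}|Q|$.
\item $v(\{x\in Q:M(v\chi_Q)(x)>\alpha v(x)\})\leq C\alpha^{-s}v(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (a) restates that $v\in A_{p'}$, and (b) follows from the $A_{s'}$ condition by H\"older's inequality. Item (c) is Chebyshev's inequality for $v^{1-s}$. The left-hand side of (d) is at most $\alpha^{-s}\int M(v\chi_Q)^sv^{1-s}$, and $M$ is bounded on $L^s(v^{1-s})$.
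\end{proof}

We need two known results on a CZO $T$. First, if $1<p<\infty$ and $w\in A_p$, then
\begin{equation}\label{eq:Lp}
\int\tau(|Tg|^p)\,w\leq C\int\tau(|g|^p)\,w,\qquad g\in\Ss .
\end{equation}
For $w=1$ this is in \cite{Parcet}. The weighted case follows from it by the Calder\'on--Zygmund theory for functions with values in a Banach space \cite{RRT}, applied to $L^p(\MM)$. Second, Cotlar's inequality (see \cite[Chapter 5]{Duo}) states that for every scalar, bounded and compactly supported $\phi$, and at every point $x$,
\begin{equation}\label{eq:Cotlar}
\sup_{r>0}|T_r\phi(x)|\leq C\big(M(T\phi)(x)+M\phi(x)\big).
\end{equation}

The rest of the section concerns only scalar functions. Given a Young function $\Phi$, let
\[
\sigma(y)=y\,\Phi^{-1}(1/y)\quad(y>0),\qquad\sigma(0)=0 .
\]
Since $\Phi^{-1}$ is concave and increasing, $\sigma$ is nondecreasing and $\sigma(Cy)\leq C\sigma(y)$ for $C\geq1$. Computing the distribution function of $y\mapsto\Phi^{-1}(1/y)$, we find
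\begin{equation}\label{eq:sigma}
\int_0^1\sigma(y)\,\frac{dy}y=1+\int_1^\infty\frac{dt}{\Phi(t)} .
\end{equation}

Let $u\geq0$ be bounded, compactly supported and not almost everywhere zero. For $n\in\ZZ$ put
\[
\Omega_n=\{M_\Phi u>2^n\}=\{M(\Phi(2^{-n}u))>1\},\qquad r_n(x)=\dist(x,\RR^d\setminus\Omega_n).
\]
These sets are open and bounded. They are empty for large $n$ and increase to $\RR^d$ as $n\to-\infty$. Let $m(x)$ be the largest $n$ such that $x\in\Omega_n$. By Jensen's inequality $Mu\leq M_\Phi u$, so
\begin{equation}\label{eq:uout}
u\leq2^{n+1}\quad\text{almost everywhere outside }\Omega_{n+1}.
\end{equation}
Let $\WW_n$ be a Whitney decomposition of $\Omega_{n+1}$, that is, a partition into cubes $P$ with
\[
\diam P\leq\dist(P,\RR^d\setminus\Omega_{n+1})\leq4\diam P .
\]

\begin{lem}\label{lem:Whitney}
Let $P\in\WW_n$. With constants depending only on $d$,
\begin{enumerate}[\rm(a)]
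\item $u(E)\leq C2^n|P|\,\sigma(|E|/|P|)$ for every measurable $E\subseteq P$;
\item $|\{x\in P:m(x)-n\geq k\}|\leq C2^{-k}|P|$ for every real $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U=\Phi(2^{-n-1}u)$. If a cube $Q$ meets $P$ and $\ell(Q)\geq\ell(P)$, then $Q^*$ contains a point outside $\Omega_{n+1}$, and so
\begin{equation}\label{eq:U}
\int_{Q^*}U\leq|Q^*| .
\end{equation}
Jensen's inequality on $E$ and \eqref{eq:U} with $Q=P$ give
\[
u(E)\leq2^{n+1}|E|\,\Phi^{-1}(|P^*|/|E|)=2^{n+1}|P^*|\,\sigma(|E|/|P^*|),
\]
which implies (a).

For (b) we may assume that $k$ is an integer with $2^{k-1}\geq(12\sqrt d)^d$. If $x\in P\cap\Omega_{n+k}$, then by convexity of $\Phi$ there is a cube $Q\ni x$ with $U_Q>2^{k-1}$. By \eqref{eq:U} we must have $\ell(Q)<\ell(P)$, so that $Q\subseteq P^*$. Hence $M(U\chi_{P^*})(x)>2^{k-1}$. The weak type $(1,1)$ of $M$ and \eqref{eq:U} finish the proof.
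\end{proof}

For $k\geq0$ let $\theta_k=\frac18(k+1)^{-2}$, so that $\sum_k\theta_k\leq1/4$. For $n,l\in\ZZ$ and $P\in\WW_n$ we define
\[
E^n_{P,l}=\left\{x\in P:\ \tfrac12\theta_{m(x)-n}\,v(x)<2^lv_P\leq v(x)\right\},
\]
and
\[
\beta_l=\sup_{n\in\ZZ}\,\sup_{P\in\WW_n}\frac{|E^n_{P,l}|}{|P|},\qquad\Gamma=1+\sum_{l\in\ZZ}\sigma(\beta_l).
\]
The hypotheses on $\Phi$ are used only in the next lemma.

\begin{lem}\label{lem:Gamma}
\begin{enumerate}[\rm(a)]
\item If \eqref{eq:Phi} holds, then $\Gamma\leq C(d,\Phi,v)$.
\item If $v=1$, then $\Gamma\leq C(d)\,c_\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
For $l\geq0$, Chebyshev's inequality gives $\beta_l\leq2^{-l}$. Let $l<0$ and $x\in E^n_{P,l}$. Then either $v(x)\leq2^{l/2}v_P$ or $\theta_{m(x)-n}<2^{1+l/2}$, and in the second case $m(x)-n>2^{|l|/4-2}-1$. By Lemma~\ref{lem:v}(c) and Lemma~\ref{lem:Whitney}(b), there is $\varepsilon>0$ such that $\beta_l\leq C2^{-\varepsilon|l|}$ for all $l$. Item (a) now follows from \eqref{eq:sigma} and the monotonicity of $\sigma$.

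If $v=1$, then $\beta_l=0$ for $l>0$. For $l\leq0$ and $x\in E^n_{P,l}$ we have $m(x)-n>2^{|l|/2-2}-1$, so $\beta_l\leq C2^{-2^{|l|/2-2}}$. Since $c_\Phi=\sum_{k\geq0}\sigma(2^{-2^k})\geq1/2$, we obtain (b).
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We start with some reductions. The values of a given $f\in\Ss$ lie in $e_0\MM e_0$ for a projection $e_0$ of finite trace. We may replace $\MM$ by the von Neumann subalgebra of $e_0\MM e_0$ that they generate, and add $1-e_0$ to the final projection. Thus we assume that $\tau$ is finite and that $\MM$ acts on a separable Hilbert space. Measurability of fields is then preserved by the Borel functional calculus and by countable infima.

Every $f\in\Ss$ is a combination, with coefficients $\pm1,\pm i$, of four positive functions in $\Ss$ whose traces are at most $\tau(|f|)$. Also $T=T'+iT''$, where $T'$ and $T''$ are CZOs that have real kernels and preserve real functions. By \eqref{eq:subadd} we may treat these pieces separately and take the infimum of the projections. So we assume from now on that $T$ is real in this sense. Then $T_rf$ is self-adjoint whenever $f$ is.

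For a vector $\xi$ we write $f^\xi(y)=\langle f(y)\xi,\xi\rangle$. If $a$ is self-adjoint, $\|eae\|$ is the supremum of $|\langle a\xi,\xi\rangle|$ over the unit vectors $\xi$ in the range of $e$. Finally, by homogeneity, a bound of the form $\|e(x)ae(x)\|\leq Cv(x)$ will always be as good as one with $C=1$.

The next lemma is Cuculescu's construction \cite{Cuculescu} with heights $tv_Q$. It replaces the Calder\'on--Zygmund decomposition with respect to $v\,dx$ used for scalar functions, for instance in \cite{BPQ}. We denote by $\widehat Q$ the parent of a dyadic cube $Q$.

\begin{lem}\label{lem:Cuc}
Let $\DD$ be a dyadic grid, let $t>0$ and let $F:\RR^d\to\MM$ be positive, with $\int\|F\|<\infty$. There are projections $q_Q\leq q_{\widehat Q}$, $Q\in\DD$, such that, with $\pi_Q=q_{\widehat Q}-q_Q$,
\begin{enumerate}[\rm(a)]
\item $q_Q=1$ if $tv(Q)\geq\int\|F\|$, and $1-q_Q=\sum_{R\supseteq Q}\pi_R$ for every $Q$;
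\item $\|q_QF_Qq_Q\|\leq tv_Q$ and $\pi_QF_Qq_Q=0$;
\item $t\sum_Qv(Q)\tau(\pi_Q)\leq\|F\|_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $q_Q=1$ when $tv(Q)\geq\int\|F\|$. Lemma~\ref{lem:v}(b), applied to $\widehat Q\setminus Q$, gives $v(\widehat Q)\geq(1+c)v(Q)$, so every cube has an ancestor of this kind. For the other cubes define recursively
\[
\pi_Q=\chi_{(tv_Q,\infty)}\big(q_{\widehat Q}F_Qq_{\widehat Q}\big),\qquad q_Q=q_{\widehat Q}-\pi_Q .
\]
Items (a) and (b) are clear. Moreover $tv(Q)\tau(\pi_Q)\leq\int_Q\tau(\pi_QF)$, and $\sum_{Q\ni x}\pi_Q\leq1$ for every $x$. This gives (c).
\end{proof}

We now prove the case $u=1$ of Theorem~\ref{thm:M}, together with an $L^p$ variant that will be needed for singular integrals.

\begin{prop}\label{prop:avg}
Let $1\leq p<s$ and let $h:\RR^d\to\MM$ be positive, with $\int\|h\|^pv^{1-p}<\infty$. There is a projection field $e$ such that $\|e(x)h_Qe(x)\|\leq v(x)$ whenever $x\in Q$, and
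\[
\int\tau(1-e)\,v\leq C\int\tau(h^p)\,v^{1-p} .
\]
\end{prop}

\begin{proof}
There are $3^d$ dyadic grids such that every cube is contained in a cube of comparable measure from one of them (see \cite{LN}). Since $h$ is positive, it is enough to consider the cubes of a single grid $\DD$.

Let $F=h^pv^{1-p}$. For $i\geq0$ let $q^i_R$ and $\pi^i_R$ be given by Lemma~\ref{lem:Cuc} with $t=2^{-ip}$. Put $X^0_R=R$ and, for $i\geq1$,
\[
X^i_R=\{x\in R:M(v\chi_R)(x)>2^iv(x)\} .
\]
Let $e(x)$ be the infimum of $1-\pi^i_R$ over all pairs $(i,R)$ such that $x\in X^i_R$. By Lemma~\ref{lem:v}(d) and Lemma~\ref{lem:Cuc}(c),
\[
\int\tau(1-e)\,v\leq\sum_{i\geq0}\sum_R\tau(\pi^i_R)\,v(X^i_R)\leq C\sum_{i\geq0}2^{-is}2^{ip}\|F\|_1\leq C\|F\|_1 .
\]

Let $x\in Q\in\DD$, and let $i\geq0$ be the least integer with $v_Q\leq2^{i+1}v(x)$. Then $x\in X^i_R$ for every $R\supseteq Q$, so $e(x)\leq q^i_Q$. Let $\xi$ be a unit vector in the range of $e(x)$. Jensen's inequality for the spectral measure of $h(y)$ gives $h^\xi\leq(F^\xi)^{1/p}v^{1-1/p}$. By H\"older's inequality and Lemma~\ref{lem:Cuc}(b),
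\[
\langle h_Q\xi,\xi\rangle\leq\langle F_Q\xi,\xi\rangle^{1/p}\,v_Q^{1-1/p}\leq2^{-i}v_Q\leq2v(x).\qedhere
\]
\end{proof}

The next result contains the case $u=1$ of Theorem~\ref{thm:T}. The decomposition of $f$ used in its proof has the form introduced in \cite{CCP}.

\begin{prop}\label{prop:sing}
For every $f\in\Ss$ there is a projection field $e$ such that $\int\tau(1-e)\,v\leq C\|f\|_1$ and, for almost every $x$,
\[
\|e(x)\,T_rf(z)\,e(x)\|\leq v(x)\quad\text{whenever }r\geq0\text{ and }|z-x|\leq r .
\]
\end{prop}

\begin{proof}
It suffices to consider step functions on the standard dyadic grid. Indeed, using dyadic conditional expectations we can write $f=\sum_{i\geq1}f^{(i)}$, where the $f^{(i)}$ are step functions with values in the linear span of the values of $f$, $\|f^{(i)}\|_1\leq C4^{-i}\|f\|_1$, and $\sum_iTf^{(i)}=Tf$ almost everywhere. Then also $\sum_iT_rf^{(i)}=T_rf$ everywhere for $r>0$. The infimum of the fields associated to the functions $2^if^{(i)}$ serves for $f$.

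So let $f\in\Ss$ be positive and constant on the dyadic cubes of side $2^{-N}$. Fix a smooth nondecreasing function $\eta$ that vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. For $j\in\ZZ$ let $S_j$ be the operator with kernel $K(x,y)\eta(2^{-j}|x-y|)$, and put $S_{-\infty}=T$. If $2^j\leq r<2^{j+1}$ and $|z-x|\leq r$, the estimates on $K$ give
\[
T_rf(z)-S_jf(x)=\int\phi f,\qquad\text{with }\ |\phi(y)|\leq\frac{Cr^\delta}{(r+|x-y|)^{d+\delta}} .
\]
Let $e_1$ be the field of Proposition~\ref{prop:avg} for $h=f$ and $p=1$. For unit vectors $\xi$ in the range of $e_1(x)$,
\begin{equation}\label{eq:e1}
|\langle(T_rf(z)-S_jf(x))\xi,\xi\rangle|\leq CMf^\xi(x)\leq Cv(x).
\end{equation}
It therefore remains to control $S_jf(x)$ for $j\in\ZZ\cup\{-\infty\}$.

Apply Lemma~\ref{lem:Cuc} to $f$ with $t=1$. Let $\mathcal{Q}$ be the family of dyadic cubes with $\ell(Q)\geq2^{-N}$ and $\pi_Q\neq0$. It is finite, because its members meet the support of $f$ and have $v(Q)<\int\|f\|$. Summing the identities $q_{\widehat Q}fq_{\widehat Q}-q_Qfq_Q=\pi_Qfq_{\widehat Q}+q_Qf\pi_Q$ over the cubes of $\mathcal{Q}$ that contain a given point, we get $f=g+b$, where $b=\sum_{Q\in\mathcal{Q}}b_Q$,
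\begin{align*}
g&=\sum_{Q\in\mathcal{Q}}\pi_Qf_Q\pi_Q\,\chi_Q+\sum_{\ell(Q)=2^{-N}}q_Qf_Qq_Q\,\chi_Q,\\
b_Q&=\big(\pi_Qfq_{\widehat Q}+q_Qf\pi_Q-\pi_Qf_Q\pi_Q\big)\chi_Q .
\end{align*}
Each $b_Q$ is self-adjoint, and it has integral zero by Lemma~\ref{lem:Cuc}(b). Since $f$ is positive and $v$ is doubling, we also have
\begin{equation}\label{eq:parent}
\Big\|\int_Qq_{\widehat Q}fq_{\widehat Q}\Big\|\leq|\widehat Q|\,\big\|q_{\widehat Q}f_{\widehat Q}q_{\widehat Q}\big\|\leq v(\widehat Q)\leq Cv(Q).
\end{equation}

We first deal with $g$. Let $p=(1+s)/2$. By \eqref{eq:parent}, $g$ is a finite sum of terms $g_\nu\chi_{Q_\nu}$ with $0\leq g_\nu\leq Cv_{Q_\nu}$. At each point these terms have mutually orthogonal supports. Lemma~\ref{lem:v}(a) yields
\[
\int\tau(g^p)\,v^{1-p}=\sum_\nu\tau(g_\nu^p)\int_{Q_\nu}v^{1-p}\leq C\sum_\nu\tau(g_\nu)|Q_\nu|=C\|f\|_1 .
\]
Let $h=g+|Tg|$. By \eqref{eq:Lp} we have $\int\tau(h^p)v^{1-p}\leq C\|f\|_1$. Also $\int\|h\|^pv^{1-p}<\infty$, since each $T\chi_{Q_\nu}$ belongs to $L^p(v^{1-p})$. Let $e_2$ be the field of Proposition~\ref{prop:avg} for $h$ and $p$, and let $\xi$ be a unit vector in the range of $e_2(x)$. We have $g^\xi+|T(g^\xi)|\leq h^\xi$ almost everywhere, and $Mh^\xi(x)\leq v(x)$. For $j\in\ZZ$ the operator $S_j$ is an average of truncations $T_r$, so \eqref{eq:Cotlar} applied to $g^\xi$ gives
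\begin{equation}\label{eq:e2}
|\langle S_jg(x)\xi,\xi\rangle|\leq Cv(x).
\end{equation}
The function $h$ is locally Bochner integrable for the operator norm. At its Lebesgue points $h^\xi(x)\leq v(x)$, so \eqref{eq:e2} holds there for $j=-\infty$ as well.

We now deal with $b$. Let $e_3(x)$ be the infimum of $1-\pi_Q$ over the cubes $Q\in\mathcal{Q}$ with $x\in Q^*$. By Lemma~\ref{lem:Cuc}(c),
\[
\int\tau(1-e_3)\,v\leq\sum_Q\tau(\pi_Q)\,v(Q^*)\leq C\|f\|_1 .
\]
Each of the three terms of $b_Q$ has $\pi_Q$ as a left or right factor. Hence $e_3(x)S_jb_Q(x)e_3(x)=0$ for almost every $x\in Q^*$. The same observation, the positivity of $f$ and \eqref{eq:parent} show that
\begin{equation}\label{eq:atom}
\tau\Big(\Big|\int\phi\,b_Q\Big|\Big)\leq C\,v(Q)\,\tau(\pi_Q)\sup_Q|\phi|
\end{equation}
for every bounded real function $\phi$.

For $i\in\ZZ$ let $K_i$ be the kernel of $S_i-S_{i+1}$, which vanishes unless $2^{i-1}\leq|x-y|\leq2^{i+1}$. For $x\notin Q^*$ put
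\[
B_{Q,i}(x)=\int K_i(x,y)b_Q(y)\,dy=\int\big(K_i(x,y)-K_i(x,c_Q)\big)b_Q(y)\,dy,
\]
so that $S_jb_Q(x)=\sum_{i\geq j}B_{Q,i}(x)$. Only the boundedly many indices with $2^i\simeq|x-c_Q|$ contribute. For these, the difference of kernels is at most $C\ell(Q)^\delta|x-c_Q|^{-d-\delta}$ when $y\in Q$. By \eqref{eq:atom}, the positive function
\[
B(x)=\sum_{Q\in\mathcal{Q}:\,x\notin Q^*}\ \sum_i|B_{Q,i}(x)|
\]
satisfies $\int\tau(B)\leq C\sum_Qv(Q)\tau(\pi_Q)\leq C\|f\|_1$. Let $e_4(x)=\chi_{[0,v(x)]}(B(x))$. Then $\int\tau(1-e_4)v\leq\int\tau(B)$. For almost every $x$, all $j$ and all unit vectors $\xi$ in the range of $e_3(x)\wedge e_4(x)$,
\begin{equation}\label{eq:e4}
|\langle S_jb(x)\xi,\xi\rangle|\leq\langle B(x)\xi,\xi\rangle\leq v(x).
\end{equation}
In view of \eqref{eq:e1}, \eqref{eq:e2} and \eqref{eq:e4}, we can take $e=e_1\wedge e_2\wedge e_3\wedge e_4$.
\end{proof}

On a family of disjoint cubes, the two propositions provide projections that are constant on each cube. This will allow us to integrate against a weight that may concentrate anywhere inside the cubes.

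\begin{cor}\label{cor:cubes}
Let $f\in\Ss$ be positive, let $t>0$ and let $\mathcal{P}$ be a family of pairwise disjoint cubes. There are projections $e_P\in\MM$, $P\in\mathcal{P}$, such that
\[
\sum_{P\in\mathcal{P}}v(P)\,\tau(1-e_P)\leq\frac Ct\|f\|_1,
\]
and such that $\|e_Pf_Qe_P\|\leq tv_P$ and $\|e_PT_rf(z)e_P\|\leq tv_P$ whenever $Q\supseteq P$, $z\in P$ and $r\geq\diam P$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:avg}, with $p=1$, and Proposition~\ref{prop:sing} to $2f/t$, and let $e$ be the infimum of the two fields. The set $P'=\{x\in P:v(x)\leq2v_P\}$ has measure at least $|P|/2$, so $v(P)\leq Cv(P')$ by Lemma~\ref{lem:v}(b). Choose $x_P\in P'$, outside the null set of Proposition~\ref{prop:sing}, such that
\[
v(P')\,\tau(1-e(x_P))\leq\int_{P'}\tau(1-e)\,v .
\]
The projections $e_P=e(x_P)$ have the stated properties.
\end{proof}

We now bring in the weight $u$. Let $f\in\Ss$ be positive, and let $u$, $\Omega_n$, $r_n$, $m$, $\WW_n$ and $\Gamma$ be as in \S~\ref{sec:prelim}. Put
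\[
f_n=f\chi_{\Omega_n},\qquad a_n(x)=T_{r_{n+1}(x)}f_n(x)-T_{r_n(x)}f_n(x)\quad(x\in\Omega_n).
\]

\begin{prop}\label{prop:levels}
For each $n\in\ZZ$ there are a projection field $e_n$ and a function $D_n\geq0$, both defined on $\Omega_n$, such that
\begin{equation}\label{eq:D}
\int_{\RR^d}\sum_{n\leq m(x)}D_n(x)\,u(x)\,dx\leq C\,\Gamma\int_{\RR^d}\tau(f)\,M_\Phi u,
\end{equation}
with $C=C(d,T,v)$, and such that for almost every $x\in\Omega_n$:
\begin{enumerate}[\rm(a)]
\item $v(x)\,\tau(1-e_n(x))\leq2D_n(x)$;
\item $\|e_n(x)(f_n)_Q\,e_n(x)\|\leq3^dv(x)$ for every cube $Q\ni x$ not contained in $\Omega_{n+1}$;
\item $\|e_n(x)\,T_rf_n(x)\,e_n(x)\|\leq v(x)$ for every $r\geq r_{n+1}(x)$;
\item $\displaystyle\int_{\theta_{m(x)-n}v(x)}^{v(x)}\lambda_\alpha(a_n(x))\,d\alpha\leq2D_n(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
On $\Omega_n\setminus\Omega_{n+1}$, let $e_n$ be the infimum of the fields given by Proposition~\ref{prop:avg}, with $p=1$, and Proposition~\ref{prop:sing} for the function $16f_n$. Put $D_n=v\,\tau(1-e_n)$ there. Items (a), (b) and (c) are immediate. On this set $m(x)=n$ and $\|e_n(x)a_n(x)e_n(x)\|\leq v(x)/8=\theta_0v(x)$, so (d) follows from \eqref{eq:compress}. By \eqref{eq:uout},
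\[
\int_{\Omega_n\setminus\Omega_{n+1}}D_n\,u\leq C2^n\|f_n\|_1 .
\]

To define $e_n$ on $\Omega_{n+1}$, apply Corollary~\ref{cor:cubes} to $f_n$ and $\WW_n$ with $t=2^{l-1}$, for each $l\in\ZZ$. Call the resulting projections $e_{P,l}$. For $x\in P\in\WW_n$ let $l(x)$ be the integer with $2^{l(x)}v_P\leq v(x)<2^{l(x)+1}v_P$, and put
\[
e_n(x)=e_{P,l(x)},\qquad D_n(x)=\sum_{l\in\ZZ}2^lv_P\,\tau(1-e_{P,l})\,\chi_{E^n_{P,l}}(x).
\]
Item (a) holds because $x\in E^n_{P,l(x)}$, and (c) holds because $r_{n+1}(x)\geq\diam P$. If $Q$ is as in (b), then $\diam Q\geq\diam P$. Hence $P\subseteq3Q$, and (b) follows from $0\leq(f_n)_Q\leq3^d(f_n)_{3Q}$.

For every $l$ we have $\|e_{P,l}\,a_n(x)\,e_{P,l}\|\leq2^lv_P$. By \eqref{eq:compress}, the integral of $\lambda_\alpha(a_n(x))$ over $[2^lv_P,2^{l+1}v_P)$ is at most $2^{l+1}v_P\,\tau(1-e_{P,l})$. This interval meets $[\theta_{m(x)-n}v(x),v(x)]$ only if $x\in E^n_{P,l}$, and (d) follows.

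Finally, Lemma~\ref{lem:Whitney}(a) and Corollary~\ref{cor:cubes} give
\begin{align*}
\int_{\Omega_{n+1}}D_n\,u&=\sum_l\sum_{P\in\WW_n}2^lv_P\,\tau(1-e_{P,l})\,u(E^n_{P,l})\\
&\leq C2^n\sum_l\sigma(\beta_l)\,2^l\sum_{P\in\WW_n}v(P)\,\tau(1-e_{P,l})\leq C2^n\|f_n\|_1\sum_l\sigma(\beta_l).
\end{align*}
Thus $\int_{\Omega_n}D_nu\leq C\Gamma2^n\|f_n\|_1$. Since $\sum_n2^n\chi_{\Omega_n}\leq2M_\Phi u$, summing over $n$ proves \eqref{eq:D}.
\end{proof}

With this proposition at hand, the theorems follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:M}]
We may assume that $f$ is positive and $t=1$. We may also assume that $u$ is bounded and compactly supported. To see this, let $u_k\uparrow u$ be such functions, with corresponding fields $e^{(k)}$, and let $A$ be the right-hand side of \eqref{eq:main} for $u$. The cases $A=0$ and $A=\infty$ are trivial. By monotone convergence, the function $N=\inf_k\tau(1-e^{(k)})$ satisfies $\int Nuv\leq A$. Take a function $\varepsilon>0$ with $\int\varepsilon uv\leq A$. Let $e(x)=e^{(k)}(x)$, where $k$ is the first index with $\tau(1-e^{(k)}(x))\leq N(x)+\varepsilon(x)$. This field satisfies the required pointwise bounds, and $\int\tau(1-e)uv\leq2A$.

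Apply Proposition~\ref{prop:levels} with $T=0$, and let $e(x)=\bigwedge_{n\leq m(x)}e_n(x)$. Inequality \eqref{eq:main} follows from item (a) of that proposition, \eqref{eq:D} and Lemma~\ref{lem:Gamma}(a). Given a cube $Q\ni x$, let $n$ be the largest integer such that $Q\subseteq\Omega_n$. Then $n\leq m(x)$ and $f_Q=(f_n)_Q$, so item (b) gives $\|e(x)f_Qe(x)\|\leq3^dv(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
We make the same reductions on $f$, $t$ and $u$ as in the previous proof. For $x\in\Omega_n$, the function $f-f_n$ vanishes on the open ball with center $x$ and radius $r_n(x)$. Therefore, for almost every $x\in\Omega_n$,
\begin{equation}\label{eq:local}
T_rf(x)-T_{r_n(x)}f(x)=T_rf_n(x)-T_{r_n(x)}f_n(x),\qquad0\leq r\leq r_n(x).
\end{equation}
In particular $a_n(x)=T_{r_{n+1}(x)}f(x)-T_{r_n(x)}f(x)$. Since $f$ has bounded support and $r_n(x)\to\infty$ as $n\to-\infty$, only finitely many $a_n(x)$ are nonzero, and
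\begin{equation}\label{eq:telescope}
T_{r_n(x)}f(x)=\sum_{k<n}a_k(x),\qquad n\leq m(x).
\end{equation}

Let $e_n$ and $D_n$ be given by Proposition~\ref{prop:levels}, and define
\[
G(x)=\sum_{n\leq m(x)}|a_n(x)|,\qquad e(x)=\chi_{[0,v(x)]}(G(x))\wedge\bigwedge_{n\leq m(x)}e_n(x).
\]
We apply Lemma~\ref{lem:sum} to the operators $|a_n(x)|$, with height $v(x)$ and the numbers $\theta_{m(x)-n}$. Together with items (a) and (d) of the proposition, it gives
\[
v(x)\,\tau(1-e(x))\leq v(x)\,\lambda_{v(x)}(G(x))+2\sum_{n\leq m(x)}D_n(x)\leq10\sum_{n\leq m(x)}D_n(x).
\]
By \eqref{eq:D},
\begin{equation}\label{eq:final}
\int\tau(1-e)\,uv\leq C(d,T,v)\,\Gamma\int\tau(f)\,M_\Phi u,
\end{equation}
and \eqref{eq:main} follows from Lemma~\ref{lem:Gamma}(a).

It remains to check \eqref{eq:trunc}. Let $r\geq0$. As $r_{m(x)+1}(x)=0$, there is $n\leq m(x)$ such that $r_{n+1}(x)\leq r<r_n(x)$. By \eqref{eq:local} and \eqref{eq:telescope},
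\[
T_rf(x)=T_rf_n(x)-T_{r_n(x)}f_n(x)+\sum_{k<n}a_k(x).
\]
The first two terms are covered by item (c) of Proposition~\ref{prop:levels}, and the sum lies between $-G(x)$ and $G(x)$. Hence $\|e(x)T_rf(x)e(x)\|\leq3v(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $k\geq1$ let $B_k$ be the ball with center $(2^{-k},0,\dots,0)$ and radius $8^{-k}$. These balls are disjoint. Put
\[
h=\sum_{k\geq1}4^{kd}\chi_{B_k},\qquad v=(Mh)^{1/2}.
\]
Since $h$ is integrable, $v\in A_1$ by the Coifman--Rochberg theorem (see \cite[Chapter 7]{Duo}). We have $h\leq4^{kd}$ on $B_j$ for $j\leq k$, while the balls $B_j$ with $j>k$ are at distance at least $2^{-k-3}$ from $B_k$. Hence $2^{kd}\leq v\leq C2^{kd}$ on $B_k$.

Given $N$, let $B$ be the ball with center $0$ and radius $2^{-N-2}$, and let
\[
f=\frac{\chi_B}{|B|},\qquad u=\sum_{k=1}^N\Phi^{-1}(4^{kd})\,\chi_{B_k}.
\]
A cube $Q$ that meets both $B$ and $B_k$, with $k\leq N$, has $\ell(Q)\geq2^{-k-1}$. Since $\int_{B_k}\Phi(u)=c_d2^{-kd}$, it follows that $\int_Q\Phi(u)\leq C|Q|$ for every cube meeting $B$. By convexity $M_\Phi u\leq C$ on $B$, so $\int fM_\Phi u\leq C$ uniformly in $N$.

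Let $T$ be the first Riesz transform. For $x\in B_k$, $k\leq N$, and $y\in B$ we have $x_1-y_1\simeq|x-y|\simeq2^{-k}$. Thus both $Mf$ and $|Tf|$ exceed $tv$ on $B_1\cup\dots\cup B_N$, for some $t>0$ that depends only on $d$. On the other hand,
\[
uv(B_1\cup\dots\cup B_N)\geq c\sum_{k=1}^N4^{-kd}\,\Phi^{-1}(4^{kd})=c\sum_{k=1}^N\sigma(4^{-kd}).
\]
If \eqref{eq:Phi} fails, this tends to infinity with $N$, by \eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FS}]
Condition \eqref{eq:Phi} was used in the proof of Theorem~\ref{thm:T} only to bound $\Gamma$ in \eqref{eq:final}. For $v=1$ we use Lemma~\ref{lem:Gamma}(b) instead.
\end{proof}

\section{Application: Schr\"odinger type operators on operator-valued functions}\label{sec:appl}

For kernels with additional decay, Corollary~\ref{cor:Sawyer} extends to larger classes of weights. A function $\rho:\RR^d\to(0,\infty)$ is a \emph{critical radius function} if, for some $C_0,N_0\geq1$ and all $x,y$,
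\[
C_0^{-1}\left(1+\frac{|x-y|}{\rho(x)}\right)^{-N_0}\leq\frac{\rho(y)}{\rho(x)}\leq C_0\left(1+\frac{|x-y|}{\rho(x)}\right)^{\frac{N_0}{N_0+1}} .
\]
The classes $A_p^\rho$ of \cite{BHS}, $1\leq p<\infty$, are defined as the classes $A_p$, except that the constant for a cube $Q$ may be as large as $C(1+\ell(Q)/\rho(c_Q))^\kappa$ for some $\kappa\geq0$. Their union is $A_\infty^\rho$. We consider CZOs whose kernels satisfy
\begin{equation}\label{eq:decay}
|K(x,y)|\leq\frac{C_N}{|x-y|^d}\left(1+\frac{|x-y|}{\rho(x)}\right)^{-N}\quad\text{for every }N>0 .
\end{equation}
The main example is the Riesz transform $\nabla(-\Delta+V)^{-1/2}$ in dimension $d\geq3$, where $V\geq0$ is not identically zero and satisfies a reverse H\"older inequality of order $d$. Here $\rho(x)=\sup\{r>0:r^{2-d}\int_{B(x,r)}V\leq1\}$. The required properties of $\rho$ and of the kernel are due to Z.~Shen \cite{Shen}.

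For scalar functions, mixed inequalities in this setting were proved by F.~Berra, G.~Pradolini and P.~Quijano \cite{BPQ,BPQ2}. We obtain the following operator-valued version.

\begin{thm}\label{thm:rho}
Let $T$ be a CZO satisfying \eqref{eq:decay}, let $u\in A_1^\rho$ and let $v\in A_\infty^\rho$. For every $f\in\Ss$ and every $t>0$ there is a projection field $e$ satisfying \eqref{eq:trunc} and
\[
\int_{\RR^d}\tau(1-e)\,uv\leq\frac Ct\int_{\RR^d}\tau(|f|)\,u .
\]
\end{thm}

\begin{proof}
We use the splitting into local and global parts of \cite{BPQ}. As before, we assume that $f$ is positive, that $T$ is real and that $t=1$. By \cite{DZ}, there are cubes $Q_j$ with $\ell(Q_j)=2\rho(c_{Q_j})$ that cover $\RR^d$ and satisfy $\sum_j\chi_{2^kQ_j}\leq C2^{kN_1}$ for some $N_1$ and all $k\geq0$.

On $2Q_j$ the function $\rho$ is comparable to $\ell(Q_j)$. Hence, on the subcubes of $2Q_j$, the weight $u$ satisfies the $A_1$ condition and $v$ satisfies a fixed $A_p$ condition, uniformly in $j$. Extend both weights from $2Q_j$ to $\RR^d$ by successive reflections across faces. A cube smaller than $2Q_j$ folds, at most $2^d$ to one, into a subcube of $2Q_j$ of the same size. A larger cube is covered by reflected copies of $2Q_j$ of comparable total measure. So the extensions belong to $A_1$ and $A_p$ uniformly in $j$. Corollary~\ref{cor:Sawyer} then gives fields $e_j$ with
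\[
\sup_{r\geq0}\|e_j\,T_r(f\chi_{2Q_j})\,e_j\|\leq v\ \text{ a.e. on }Q_j,\qquad\int_{Q_j}\tau(1-e_j)\,uv\leq C\int_{2Q_j}\tau(f)\,u .
\]

For $x\in Q_j$ let
\[
H_j(x)=\int_{\RR^d\setminus2Q_j}|K(x,y)|f(y)\,dy,\qquad e_j'(x)=\chi_{[0,v(x)]}(H_j(x)).
\]
All the operators $T_r(f\chi_{\RR^d\setminus2Q_j})(x)$ lie between $-H_j(x)$ and $H_j(x)$. By Chebyshev's inequality, \eqref{eq:decay} and the $A_1^\rho$ condition,
\begin{align*}
\int_{Q_j}\tau(1-e_j')\,uv&\leq\int_{Q_j}\tau(H_j)\,u\leq C_N\sum_{k\geq2}2^{-kN}u_{2^kQ_j}\int_{2^kQ_j}\tau(f)\\
&\leq C_N\sum_{k\geq2}2^{-k(N-\kappa)}\int_{2^kQ_j}\tau(f)\,u .
\end{align*}
Define $e(x)=e_j(x)\wedge e_j'(x)$, where $j$ is the first index with $x\in Q_j$. Then $\sup_{r\geq0}\|e\,T_rf\,e\|\leq2v$ almost everywhere. Taking $N>N_1+\kappa$ and summing over $j$ completes the proof.
\end{proof}

\end{document}
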